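\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\la}{\longrightarrow}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}

\title[The core and the derivative of a reduction]
{On the Core Theorem of Hyry and Smith and the Derivative of a Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13B22; Secondary 13A30, 13D45, 14F18}
\keywords{core, reduction, adjoint, multiplier ideal, canonical module}

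\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hyry and Smith comparing the core of an
$\fm$-primary ideal, in a $d$-dimensional local ring containing $\QQ$, with the
adjoint of its $d$-th power. We move the generators of a reduction with
parameters and differentiate. The argument treats all dimensions at once and
needs no depth assumption. In particular, the Brian\c con--Skoda type hypothesis
of the original theorem is unnecessary. The formula $\core(I)=J^{r+1}:I^r$ for
equimultiple ideals follows from the same computation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An ideal $I$ in a local ring $(A,\fm)$ usually has many reductions, and the
elements common to all of them form its \emph{core}. The notion goes back to Rees
and Sally \cite{RS}. Huneke and Swanson \cite{HuS} computed it for integrally
closed $\fm$-primary ideals in regular local rings of dimension two, where it is
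the adjoint of $I^2$. Hyry and Smith \cite{HyS}, led by a non-vanishing
conjecture of Kawamata, extended this to higher dimension and to singular rings.

Their formulas all rest on one theorem. Suppose that $A$ contains $\QQ$ and has
dimension $d\geq1$, and that $I$ is $\fm$-primary. Put $Y=\Proj A[It]$ and
$\Omega_n=\Gamma(Y,I^n\omega_Y)$. The Main Technical Theorem of \cite[\S3]{HyS}
states that
\begin{equation}\label{incl}
\core(I\omega_A):=\bigcap_{J\text{ a reduction of }I}J\omega_A\ \subset\ \Omega_d,
\end{equation}
provided that every reduction $J$ satisfies
\begin{equation}\label{hyp}
J\omega_A\cap\Omega_{d-1}=J(\Omega_{d-2}\cap\omega_A).
\end{equation}
Our aim is to prove (\ref{incl}) simply, and without assuming (\ref{hyp}). The
proof consists of a \v Cech description of $\Omega_d$, Cramer's rule, and the
product rule for derivatives.

\subsection{The Motivating Computation}
The idea is easiest to see with residues, although the proof will not use them.
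Let $f_1,\dots,f_s$ generate $I$, let $x_1,\dots,x_d$ generate a reduction, and
put $X_i=x_i+\sum_ju_{ij}f_j$. For general values of the $u_{ij}$, the $X_i$
still generate a reduction. So for $w\in\core(I\omega_A)$, the function
\[
u\longmapsto\Res\begin{bmatrix}w\\X_1,\dots,X_d\end{bmatrix}
\]
is zero, and so are its derivatives. Up to a non-zero constant, differentiating
in $u_{ij}$ multiplies the numerator by $f_j$ and raises the exponent of $X_i$ by
one. Thus the residue of $fw$ with respect to $x_1^n,\dots,x_d^n$ vanishes for
all $f\in I^{d(n-1)}$. By duality, these are exactly the equations of $\Omega_d$
inside $\omega_A$.

\subsection{From Earlier Proofs to This One}
Hyry and Smith use (\ref{hyp}) to transfer the problem to the canonical module of
the associated graded ring, and then cut down to dimension one. There they
compute that canonical module, adapt a linear dependence argument from \cite{HuS}
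and \cite{CPU2}, and apply a polarization identity. A further section verifies
(\ref{hyp}) in the cases of interest, using the theory of standard systems of
parameters when $A$ is not Cohen--Macaulay.

The closest later results are those of Huneke and Trung \cite[Theorem 3.7]{HT}
and of Polini and Ulrich \cite{PU}. They prove $\core(I)=J^{r+1}:I^r$ with no
condition on the Rees ring, and \cite{PU} also covers many ideals that are not
equimultiple. Both papers first settle the case of height one and then lift it by
an induction. Both prove the formula in Cohen--Macaulay rings, whereas
(\ref{incl}) is needed in \cite{HyS} for section rings that may not be
Cohen--Macaulay.

The proof of (\ref{incl}) given here has no one-dimensional case, no lifting
step, no associated graded ring and no hypothesis to verify. These are replaced
by the derivative in Step 2 of Lemma \ref{key}, which works in any module. The
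other ingredients have clear precedents. Generic reductions were introduced in
\cite{RS} and shown to compute the core in \cite[Theorem 4.7]{CPU1}, and Step 1
of Lemma \ref{key} is close to the argument with minors in \cite[\S1]{HT}. The
\v Cech computation follows the method of Lipman and Teissier \cite{LT}. Colons
into ideals generated by powers of parameters were applied to the core in
\cite{PUV}. The Koszul argument in Section 4 is that of Lipman \cite{L2}.

\subsection{The Resulting Formulas}
From (\ref{incl}) and its proof we recover the three theorems announced in
\cite[\S1.3]{HyS}, and we give them the same numbers. The first extends the
formula of Huneke and Swanson.

\begin{thm}\label{gor}
Let $(A,\fm)$ be a Gorenstein local ring of dimension $d\geq1$, essentially of
finite type over a field of characteristic zero. Then $\core(I)=\adj(I^d)$ for
every $\fm$-primary ideal $I$ whose Rees ring has rational singularities.
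\end{thm}

The second applies to rings that need not be Cohen--Macaulay. In \cite{HyS} it
carries the further assumption that the irrelevant ideal of $A[It]$ is a
Cohen--Macaulay module.

\begin{thm}\label{rat}
Let $(A,\fm)$ be a local ring of dimension $d\geq1$, essentially of finite type
over a field of characteristic zero. If the blowup $Y$ of an $\fm$-primary ideal
$I$ has rational singularities, then
\[
\core(I\omega_A)=\Gamma(Y,I^d\omega_Y)=\adj(I^d\omega_A).
\]
\end{thm}

The third is proved in \cite[\S5.1]{HyS} when $A[It]$ is Cohen--Macaulay. As
stated here, its first formula is the theorem of Huneke and Trung mentioned
above.

\begin{thm}\label{equi}
Let $(A,\fm)$ be a Cohen--Macaulay local ring containing $\QQ$, and let $I$ be an
equimultiple ideal of height $h\geq1$ with blowup $Y$. If $J$ is a minimal
reduction of $I$ and $I^{r+1}=JI^r$, then
\[
\core(I)=J^{r+1}:I^r\qquad\text{and}\qquad\core(I\omega_A)=\Gamma(Y,I^h\omega_Y).
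\]
\end{thm}

Section 2 fixes notation and lists the standard facts we need. Section 3 contains
the whole proof of (\ref{incl}). Section 4 treats the opposite inclusion, and
Section 5 derives the three formulas. All rings are Noetherian and, as in
\cite{HyS}, have a dualizing complex.

\section{Algebraic Background}

For canonical modules, local cohomology and multiplicities we refer to \cite{BH}.
Throughout, $(A,\fm)$ is a local ring of dimension $d$ with infinite residue
field, $I$ is a proper ideal, and $\ell$ denotes length.

\subsection{Reductions and the Core}
An ideal $J\subset I$ is a \emph{reduction} of $I$ if $I^{r+1}=JI^r$ for some
$r$, and hence for all larger $r$. Every reduction contains a minimal one. The
ideal $I$ is \emph{equimultiple} of height $h$ if it has height $h$ and its
minimal reductions are generated by $h$ elements. An $\fm$-primary ideal is
equimultiple of height $d$. For a finitely generated module $M$, we write
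$\core(IM)$ for the intersection of the submodules $JM$ over all reductions $J$
of $I$.

Once generators $x_1,\dots,x_h$ of $J$ are chosen, we put
\[
J^{[a]}=(x_1^{a_1},\dots,x_h^{a_h})\qquad\text{and}\qquad|a|=a_1+\dots+a_h
\]
for each $h$-tuple $a$ of positive integers. We write $J^{[n]}$ when all $a_i$
equal $n$.

\subsection{The Blowup and its Canonical Sheaf}
Let $I$ have positive height, and let $\pi\colon Y=\Proj A[It]\to\Spec A$ be its
blowup. Write $I\cO_Y=\cO_Y(1)=\cO_Y(-E)$. If $D^\bullet$ is the normalized
dualizing complex of $A$, then $\omega_A=H^{-d}(D^\bullet)$ and
$\omega_Y=H^{-d}(\pi^!D^\bullet)$; see \cite{RD}. The sheaf $\omega_Y$ satisfies
Serre's condition $S_2$, and its associated points are the generic points of the
$d$-dimensional components of $Y$. None of these lies in $E$. Hence
$I^n\omega_Y=\omega_Y(n)$, and the trace map $\Gamma(Y,\omega_Y)\to\omega_A$,
which is the identity away from $V(I)$, is injective. In this way
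\[
\Omega_n=\Gamma(Y,I^n\omega_Y)=\Hom_Y(\cO_Y(nE),\omega_Y)
\]
is a submodule of $\omega_A$ for each $n\geq0$.

\subsection{Duality}\label{duality}
Write $(-)^\vee$ for the Matlis dual. Local duality gives
$H^d_\fm(A)=\omega_A^\vee$, and we denote the resulting pairing of
$w\in\omega_A$ with $\eta\in H^d_\fm(A)$ by $\langle w,\eta\rangle$. An element
$w$ lies in a submodule $N\subset\omega_A$ if and only if it pairs to zero with
all of $(\omega_A/N)^\vee\subset H^d_\fm(A)$.

When $I$ is $\fm$-primary, there is likewise an isomorphism
\[
H^d_E(Y,\cF)\cong\Hom_Y(\cF,\omega_Y)^\vee,
\]
natural in the coherent sheaf $\cF$. Under it, the dual of the trace is the
natural map $H^d_\fm(A)\to H^d_E(Y,\cO_Y)$. This is Grothendieck duality in top
degree, in the form given in \cite[p.~188]{L1}. It requires no Cohen--Macaulay
assumption.

\section{The Main Theorem}
\setcounter{thm}{0}

\begin{thm}\label{main}
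Let $(A,\fm)$ be a local ring of dimension $d\geq1$ containing $\QQ$. Then
$\core(I\omega_A)\subset\Omega_d$ for every $\fm$-primary ideal $I$.
\end{thm}

We first give a test for membership in $\Omega_d$, and then show that elements of
the core pass it.

\subsection{The Equations of $\Omega_d$}
Let $I$ be $\fm$-primary and $d\geq1$. Let $J=(x_1,\dots,x_d)$ be a reduction of
$I$, and put $x=x_1\cdots x_d$. The \v Cech complex presents $H^d_\fm(A)$ as a
quotient of $A_x$. We write $[f/x^n]$ for the class of a fraction. This class is
killed by $J^{[n]}$.

\begin{lem}\label{cech}
An element $w\in\omega_A$ lies in $\Omega_d$ if and only if
\[
\langle w,[f/x^n]\rangle=0\qquad\text{for all $n\geq1$ and all $f\in I^{d(n-1)}$.}
\]
In particular, $w\in\Omega_d$ if $I^{d(n-1)}w\subset J^{[n]}\omega_A$ for all
large $n$.
\end{lem}

\begin{proof}
Put $\cL=\cO_Y(dE)$. By Subsection \ref{duality}, the dual of the inclusion
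$\Omega_d\subset\omega_A$ is the natural map
$\theta\colon H^d_\fm(A)\to H^d_E(Y,\cL)$. So $w\in\Omega_d$ if and only if $w$
pairs to zero with $\ker\theta$.

On $U=Y\setminus E=\Spec A\setminus\{\fm\}$ we have $\cL|_U=\cO_U$. The sequences
of cohomology with supports give a commutative diagram with exact rows
\[
\begin{CD}
@. H^{d-1}(U,\cO_U) @>>> H^d_\fm(A) @>>> 0\\
@. @| @VV{\theta}V @.\\
H^{d-1}(Y,\cL) @>>> H^{d-1}(U,\cO_U) @>>> H^d_E(Y,\cL). @.
\end{CD}
\]
Thus $\ker\theta$ is the image of $H^{d-1}(Y,\cL)$ in $H^d_\fm(A)$.

Since $J$ is a reduction, the $d$ affine charts $\Spec A[I/x_i]$ cover $Y$. They
meet $U$ in the sets $\Spec A_{x_i}$. Their common intersection is
$\Spec A[I^d/x]$, on which $\cL$ is generated by $1/x$. The \v Cech cochains of
$\cL$ in the top degree $d-1$ therefore form the module
\[
x^{-1}A[I^d/x]=\bigcup_{n\geq1}I^{d(n-1)}/x^n\ \subset\ A_x,
\]
and $\ker\theta$ consists of their classes. This proves the first assertion. The
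second follows because the union is increasing,
$\langle w,[f/x^n]\rangle=\langle fw,[1/x^n]\rangle$, and $J^{[n]}$ kills
$[1/x^n]$.
\end{proof}

\subsection{Differentiating a Reduction}

\begin{lem}[Key Lemma]\label{key}
Let $(A,\fm)$ be a local ring containing $\QQ$, let $I$ be a proper ideal, and
let $M$ be a finitely generated module with $\ell(M/IM)<\infty$. Suppose that
$J=(x_1,\dots,x_h)$ is a reduction of $I$ that minimizes $\ell(M/JM)$ among the
reductions generated by $h$ elements. Then
\[
I^{|a|-h}\core(IM)\subset J^{[a]}M
\]
for every $h$-tuple $a$ of positive integers.
\end{lem}

\begin{proof}
Choose $r$ so large that $I^{r+1}=JI^r$ and $I^{r+1}\subset J^{[a]}$, and put
$V=M/I^{r+1}M$. Let $w\in V$ be the image of an element of $\core(IM)$. It
suffices to show that $I^{|a|-h}w\subset J^{[a]}V$.

The ring $A$ acts on $V$ through some $A/\fm^N$, which contains a coefficient
field $k\cong A/\fm$. So $V$ is a finite dimensional $k$-vector space, and
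lengths are dimensions. Let $f_1,\dots,f_s$ generate $I$, take variables
$u=(u_{ij})$, and set
\[
X_i=x_i+\sum_{j=1}^su_{ij}f_j\qquad(1\leq i\leq h).
\]

\smallskip
\emph{Step 1: $w\in(X_1,\dots,X_h)V[[u]]$.}
For $\lambda\in\QQ^{hs}$, let $J_\lambda\subset I$ be the ideal generated by the
$X_i(\lambda)$. By Nakayama's lemma, $I^{r+1}=J_\lambda I^r$ exactly when the map
\[
(I^r/\fm I^r)^{\oplus h}\la I^{r+1}/\fm I^{r+1}
\]
given by the $X_i(\lambda)$ is onto. It is onto for $\lambda=0$. A maximal minor
therefore gives a non-zero $q\in k[u]$ such that $I^{r+1}=J_\lambda I^r$ whenever
$q(\lambda)\neq0$.

Let $\Phi$ be the matrix over $k[u]$ of the map $V[u]^{\oplus h}\to V[u]$ sending
$(v_i)$ to $\sum X_iv_i$, and let $\rho$ be the rank of $\Phi(0)$. If
$q(\lambda)\neq0$, then $J_\lambda$ is a reduction and the cokernel of
$\Phi(\lambda)$ is $M/J_\lambda M$. So $w$ lies in the image of $\Phi(\lambda)$,
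and $\Phi(\lambda)$ has rank at most $\rho$ by the choice of $J$. Hence the
$(\rho+1)$-minors of the augmented matrix $(\Phi\mid w)$ vanish at all rational
points where $q\neq0$. As $\QQ$ is infinite, they vanish identically.

On the other hand, some $\rho$-minor $\delta$ of $\Phi$ has $\delta(0)\neq0$. By
Cramer's rule, $\delta w$ is in the image of $\Phi$. Since $\delta$ is a unit of
$k[[u]]$, Step 1 is proved.

\smallskip
\emph{Step 2: if $v\in V$ lies in $(X_1^{b_1},\dots,X_h^{b_h})V[[u]]$, where all
$b_i\geq1$, then}
\[
Iv\subset(X_1^{b_1+1},X_2^{b_2},\dots,X_h^{b_h})V[[u]].
\]
Write $v=\sum X_i^{b_i}v_i$ with $v_i\in V[[u]]$. Fix $j$, put
$\partial=\partial/\partial u_{1j}$, and apply the operator
$P=b_1f_j-X_1\partial$ to both sides. We have $\partial v=0$, $\partial X_1=f_j$,
and $\partial X_i=0$ for $i>1$. So the product rule gives
\[
b_1f_jv=-X_1^{b_1+1}\,\partial v_1+\sum_{i>1}X_i^{b_i}\,Pv_i.
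\]
Dividing by $b_1$ proves Step 2.

\smallskip
By symmetry, Step 2 can raise any one of the exponents. Starting from Step 1 and
applying it $|a|-h$ times, we obtain
\[
I^{|a|-h}w\subset(X_1^{a_1},\dots,X_h^{a_h})V[[u]].
\]
Now set $u=0$.
\end{proof}

\begin{rem}
Step 1 would work with any infinite field in place of $\QQ$. Characteristic zero
is used only to divide by $b_1$. Some restriction is necessary, since the formula
$\core(I)=J^{r+1}:I^r$ can fail in positive characteristic \cite{PU}.
\end{rem}

\subsection{The Proof for $\omega_A$}

\begin{proof}[Proof of Theorem \ref{main}]
Among the reductions of $I$ generated by $d$ elements, choose $J$ with
$\ell(\omega_A/J\omega_A)$ least. Let $w\in\core(I\omega_A)$. By Lemma \ref{key},
$I^{d(n-1)}w\subset J^{[n]}\omega_A$ for all $n\geq1$. By Lemma \ref{cech},
$w\in\Omega_d$.
\end{proof}

\section{The Brian\c con--Skoda Inclusion}

The inclusion opposite to Theorem \ref{main} is well known in the two settings we
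need. We include the proofs. In this section $d\geq1$, the ideal $I$ is
$\fm$-primary, and $J=(x_1,\dots,x_d)$ is a reduction of $I$.

\subsection{The Case Where $A$ is Cohen--Macaulay}

\begin{prop}\label{cm}
If $A$ is Cohen--Macaulay, then $\Omega_d\subset J\omega_A$.
\end{prop}

\begin{proof}
The $x_i$ form a regular sequence, so $J^{[n]}:J=J^{[n]}+(x^{n-1})$, where
$x=x_1\cdots x_d$, and $[f/x^n]=0$ only if $f\in J^{[n]}$. Therefore
\[
(\omega_A/J\omega_A)^\vee=0:_{H^d_\fm(A)}J=A\cdot[1/x].
\]
Every element of $\Omega_d$ pairs to zero with this module, by the case $n=1$ of
Lemma \ref{cech}.
\end{proof}

\subsection{The Case Where $Y$ has Rational Singularities}
Let $A$ be essentially of finite type over a field of characteristic zero, and
suppose that $Y$ has rational singularities. Then $Y$ is normal, so its
components are disjoint. We may ignore those of dimension less than $d$, on which
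$\omega_Y$ is zero. For a projective resolution $g\colon Z\to Y$ we have
$\mathbf{R}g_*\omega_Z=\omega_Y$; see \cite[\S5.1]{KM}. The projection formula
gives
\begin{equation}\label{proj}
H^i(Y,\omega_Y(n))=H^i(Z,I^n\omega_Z)\qquad\text{for all $i,n\geq0$.}
\end{equation}

\begin{prop}\label{skoda}
Under these assumptions, $\Omega_d=J\Omega_{d-1}\subset J\omega_A$.
\end{prop}

\begin{proof}
Each component of $Z$ is projective and birational over its image in $\Spec A$.
For such a map, the relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM}
says that $H^i(Z,\omega_Z\otimes\cL)=0$ for $i>0$ and every globally generated
invertible sheaf $\cL$. So the modules (\ref{proj}) vanish for $i>0$. The $x_i$
generate $\cO_Y(1)$, and hence define an exact Koszul complex
\[
0\la\omega_Y\la\omega_Y(1)^{\oplus d}\la\cdots\la\omega_Y(d-1)^{\oplus d}
\la\omega_Y(d)\la0.
\]
Its terms have no higher cohomology, so it stays exact on global sections. The
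surjectivity of the last map is the assertion.
\end{proof}

\section{The Formulas for the Core}

\subsection{Equimultiple Ideals in Cohen--Macaulay Rings}
We need one more fact about regular sequences, found in \cite{HRS}.

\begin{lem}\label{param}
If $J$ is generated by a regular sequence $x_1,\dots,x_h$, then
\[
J^{r+1}=\bigcap_{|a|=r+h}J^{[a]}\qquad\text{for all $r\geq0$.}
\]
\end{lem}

\begin{proof}
If $|a|=r+h$, a monomial of degree $r+1$ is divisible by some $x_i^{a_i}$. This
gives one inclusion. Conversely, let $c$ lie in the intersection, and so in
$J^{[a]}$ whenever $|a|\leq r+h$. Suppose that $c\in J^j$ with $0\leq j\leq r$,
and write $c=\sum_{|\beta|=j}c_\beta x^\beta$ in multi-index notation. Fix
$\beta$ and put $a=\beta+(1,\dots,1)$. All other monomials of degree $j$ lie in
$J^{[a]}$, so $c_\beta\in J^{[a]}:x^\beta=J$. Thus $c\in J^{j+1}$, and by
induction $c\in J^{r+1}$.
\end{proof}

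\begin{proof}[Proof of Theorem \ref{equi}]
Write $J=(x_1,\dots,x_h)$, and let $J'$ denote an arbitrary reduction of $I$
generated by $h$ elements. We first show that for $M=A$ and for $M=\omega_A$,
\begin{equation}\label{star}
I^{|a|-h}\core(IM)\subset J^{[a]}M\qquad\text{for all $a$.}
\end{equation}
Complete the $x_i$ to a system of parameters by $z_1,\dots,z_{d-h}$, and put
$M_N=M/(z_1^N,\dots,z_{d-h}^N)M$. This module is Cohen--Macaulay of dimension
$h$, and $J'$ is a parameter ideal for it. So $\ell(M_N/J'M_N)$ is the
multiplicity $e(J';M_N)=e(I;M_N)$, which is independent of $J'$. Lemma \ref{key}
therefore applies to $M_N$ and $J$. It shows that the left side of (\ref{star})
lies in $J^{[a]}M+\fm^NM$ for every $N$, and Krull's intersection theorem gives
(\ref{star}).

Next, let $W$ be the module of those $w\in\omega_A$ with
$I^{h(n-1)}w\subset J^{[n]}\omega_A$ for all large $n$. It contains
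$\core(I\omega_A)$ by (\ref{star}). If $\fp$ is a minimal prime of $I$, then
$\dim A_\fp=h$, and Lemma \ref{cech} and Proposition \ref{cm} for $A_\fp$ give
\begin{equation}\label{local}
W_\fp\subset(\Omega_h)_\fp\subset(J'\omega_A)_\fp.
\end{equation}
These $\fp$ are the associated primes of $\omega_A/J'\omega_A$. So $W$ and
$\Omega_h$ lie in every $J'\omega_A$, and
\begin{equation}\label{W}
\Omega_h\subset\core(I\omega_A)=W.
\end{equation}

We can now prove the first formula. By (\ref{star}) and Lemma \ref{param},
$\core(I)\subset J^{r+1}:I^r$. Conversely, if $cI^r\subset J^{r+1}$, then for
large $n$,
\[
cI^{h(n-1)}\subset J^{h(n-1)+1}\subset J^{[n]}.
\]
So $c\,\omega_A\subset W\subset J'\omega_A$. As $\omega_A/J'\omega_A=\omega_{A/J'}$
is faithful over $A/J'$, we get $c\in J'$. Hence $c\in\core(I)$.

For the second formula, by (\ref{W}) it remains to see that each $w\in W$,
regarded as a section of $I^h\omega_Y$ on $Y\setminus E$, extends to $Y$. Since
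$\omega_Y$ is $S_2$, this can be checked at the generic points $y$ of $E$. Let
$\fp=\pi(y)$. The $x_i$ define a finite map $Y\to\mathbb{P}^{h-1}_A$, so the
dimension formula gives
\[
\operatorname{ht}\fp=1+\operatorname{trdeg}_{k(\fp)}k(y)\leq h.
\]
Thus $\fp$ is a minimal prime of $I$, and $w$ extends over $y$ by (\ref{local}).
\end{proof}

\subsection{The Core as an Adjoint}
Let $Z\to\Spec A$ be a projective log resolution of $I$; it factors through $Y$.
The \emph{adjoint module} $\adj(I^n\omega_A)$ is the submodule
$\Gamma(Z,I^n\omega_Z)$ of $\omega_A$. When $A$ is Gorenstein, an isomorphism
$\omega_A\cong A$ carries it to the adjoint (or multiplier) ideal $\adj(I^n)$.

\begin{proof}[Proof of Theorem \ref{rat}]
Theorem \ref{main} gives $\core(I\omega_A)\subset\Omega_d$. Proposition
\ref{skoda}, applied to each minimal reduction, gives the opposite inclusion.
Finally, $\Omega_d=\adj(I^d\omega_A)$ by (\ref{proj}).
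\end{proof}

\begin{proof}[Proof of Theorem \ref{gor}]
For $f\in I$, the localization $A[It]_{ft}$ is a Laurent polynomial ring in one
variable over the chart $A[I/f]$ of $Y$. So $Y$ inherits rational singularities
from $A[It]$. Now apply Theorem \ref{rat} with $\omega_A\cong A$.
\end{proof}

\end{document}
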